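\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp thresholds for the local fluctuations of random walks]{Sharp thresholds for the local fluctuations of random walks and the ``randomness'' of Champernowne's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

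\begin{document}

\begin{abstract}
Cut a path of a stationary random walk into $k(n)$ blocks of length $n$. Barral and Loiseau proved that, if the strong mixing coefficients $\alpha_m$ decay faster than every power, the block averages almost surely reproduce the rate function $I$ of the walk at a point $x$ once $k(n)$ grows exponentially faster than $e^{nI(x)}$. We remove the assumption on the decay and show that the critical number of blocks is $e^{nI(x)}\alpha^{-1}(e^{-nI(x)})$. This is optimal for every subexponential mixing rate and every convex rate function on the line with a single zero. For $\alpha_m=m^{-\beta}$ the critical growth rate is $(1+1/\beta)I(x)$, while under $\rho$-mixing it is $I(x)$ however slow the mixing. For independent steps we resolve the critical window by a necessary and sufficient series test. We also answer two questions of Barral and Loiseau on normal numbers and Champernowne's constant.
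\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_i)_{i\ge1}$ be a stationary sequence of real random variables and $S_n=X_1+\dots+X_n$. Suppose that the laws $\mu_n$ of $S_n/n$ satisfy the large deviation principle (LDP) with rate function $I$. To read $I$ on a single path, one takes $k(n)$ consecutive blocks of length $n$ and forms
$$
\mu_n^\omega(B)=\frac{\#\{1\le j\le k(n):\ (S_{jn}(\omega)-S_{(j-1)n}(\omega))/n\in B\}}{k(n)}.
$$
The question is how large $k(n)$ must be in order that
\begin{equation}\label{local}
\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac1n\log\mu_n^\omega(B(x,\epsilon))=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\mu_n^\omega(B(x,\epsilon))=-I(x).
\end{equation}
Throughout the paper we write
$$
\underline c=\liminf_{n\to\infty}\frac{\log k(n)}n,\qquad \overline c=\limsup_{n\to\infty}\frac{\log k(n)}n .
$$
Barral and Loiseau \cite[Theorems 1.1 and 2.1--2.3]{BL} proved that \eqref{local} holds almost surely if $\underline c>I(x)$, and that eventually no block average is close to $x$ if $\overline c<I(x)$. Their mixing hypothesis is equivalent to asking that the strong mixing coefficients $\alpha_{X,m}$ decay faster than every power of $m$.

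One might hope that mixing and the LDP alone give the same threshold. We show that they do not, and we find the threshold for each mixing rate. For polynomial rates, Theorems~\ref{thlocal} and~\ref{thopt} give the following statement.

\begin{thm}\label{th1}
Let $\beta\in(0,\infty]$ and $\kappa=1+1/\beta$.
\begin{enumerate}
\item Suppose that $\alpha_{X,m}=O(m^{-b})$ for every $b<\beta$. With probability 1, \eqref{local} holds for all $x$ and all sequences $(k(n))$ such that $\underline c>\kappa I(x)$.
\item Suppose that $\beta<\infty$. Let $I:\R\to[0,\infty]$ be any convex lower semi-continuous function which vanishes exactly at $0$. There is a stationary sequence with $\alpha_{X,m}\le m^{-\beta}$, satisfying the LDP with rate function $I$, for which the following holds with probability 1: whenever $\overline c<\kappa I(x)$, we have $\mu_n^\omega(B(x,\epsilon))=0$ for $\epsilon$ small and $n$ large.
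\end{enumerate}
\end{thm}

\begin{rem}
(1) In part (2) one may take for $I$ the rate function of the simple random walk. Thus two mixing walks with the same large deviations can have different local fluctuations.

(2) The case $\beta=\infty$ of part (1) contains the result of \cite{BL}, with an exceptional set which no longer depends on $x$ or on $(k(n))$.
\end{rem}

For independent steps the threshold $I(x)$ is correct, and we can describe the window around it. Let $\Lambda(\lambda)=\log\E e^{\lambda X_1}$, let $\Lambda^*$ be its Legendre transform, and let
$$
\Lambda_n^\omega(\lambda)=\frac1n\log\int e^{n\lambda x}\,{\rm d}\mu_n^\omega(x).
$$

\begin{thm}\label{thwindow}
Suppose that the $X_i$ are i.i.d.\ and not constant, and that $\Lambda$ is finite near $\lambda\neq0$. Let $(k(n))$ be any sequence of positive integers. Set $\sigma^2=\lambda^2\Lambda''(\lambda)$ and define $u_n$ by
$$
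\log k(n)=n\Lambda^*(\Lambda'(\lambda))+\sigma u_n\sqrt n .
$$
Then $n(\Lambda_n^\omega(\lambda)-\Lambda(\lambda))\to0$ almost surely if and only if
\begin{equation}\label{test}
u_n\to+\infty\quad\text{and}\quad\sum_{n\ge1}n^{-1/2}e^{-u_n^2/2}<\infty .
\end{equation}
If $u_n\to+\infty$ and the series diverges, then $\limsup_n n(\Lambda_n^\omega(\lambda)-\Lambda(\lambda))=+\infty$ almost surely.
\end{thm}

For $u_n\sim u\sqrt{\log n}$ the transition occurs at $u=1$. The sufficient condition given after \cite[Theorem 2.5]{BL}, which also provides an explicit error term, requires $u>\sqrt6$.

\medskip

These questions go back to the Erd\H os--R\'enyi law \cite{ER}. That law has been extended to Gibbs measures \cite{Co}, to $\psi$-mixing processes \cite{DK} and to Young towers with exponential tails \cite{HN}. For towers with polynomial tails, \cite{HN} studies windows of polynomial length, which is a different regime from ours.

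For independent samples, the almost sure LDP with a truncated rate function is known from the random energy model; see \cite{JR}. The weak laws and limit distributions underlying Theorem~\ref{thwindow} are studied in \cite{BBM,CM,Ka}. Our contribution there is the almost sure criterion for blocks cut from one path.

The closest precedent for the constant $1+1/\beta$ is due to Dedecker, Merlev\`ede and Rio \cite[Section 3]{DMR}. This exponent and the ratio $p/\alpha^{-1}(p)$ govern their Borel--Cantelli criteria for events of probability $p$, and they prove optimality with Markov chains. Here the events are not at our disposal: they must be the deviations, at all scales, of one walk with a prescribed rate function. Our construction uses excursions which rise and then cancel. Such excursions also appear in an example of \cite{HN}, which is based on one of Bryc.

\medskip

The general results are stated in Section~\ref{State} and illustrated in Section~\ref{Examples}. Section~\ref{Digits} deals with digit expansions. The remaining proofs occupy Sections~\ref{Proofs} and~\ref{Proofs2}.

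\subsection*{Facts from large deviations theory}
Let $(\Y,d)$ be a separable metric space, with open balls $B(x,r)$. Probability measures $\mu_n$ on $\Y$ satisfy the LDP with a lower semi-continuous rate function $I$ if, for every Borel set $\Gamma$,
$$
-\inf_{\mathring\Gamma}I\le\liminf_{n\to\infty}\frac1n\log\mu_n(\Gamma)\le\limsup_{n\to\infty}\frac1n\log\mu_n(\Gamma)\le-\inf_{\overline\Gamma}I .
$$
The function $I$ is good if the sets $\{I\le t\}$ are compact. It then vanishes somewhere and attains its infimum on every non-empty closed set. We denote by $I_c$ the function equal to $I$ on $\{I\le c\}$ and to $\infty$ elsewhere.

For an arbitrary sequence $(\mu_n)$, set
$$
\underline I(x)=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{-\log\mu_n(B(x,\epsilon))}n,\qquad
\overline I(x)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{-\log\mu_n(B(x,\epsilon))}n .
$$
Under the LDP, $\underline I=\overline I=I$ \cite[Theorem 4.1.18]{DZ}. We also use Varadhan's lemma \cite[Theorem 4.3.1]{DZ} in the following form. If the LDP holds with a good rate function, the $\mu_n$ are eventually carried by a fixed compact set, and $\phi$ is continuous, then $n^{-1}\log\int e^{n\phi}\,{\rm d}\mu_n\to\sup(\phi-I)$.

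\section{Sharp large deviation principles for local fluctuations}\label{State}

Let $X=(X_i)_{i\ge1}$ be a stationary process with values in a measurable space $E$, and let $T$ be the shift on $E^{\N_+}$. For each $n$ let $f_n:E^{\N_+}\to\Y$ be measurable; the basic example is $f_n(X)=S_n/n$. Let $\mu_n$ be the law of $f_n(X)$, and set
$$
\mu_{n,k}^\omega=\frac1k\sum_{j=1}^k\delta_{f_n(T^{(j-1)n}X(\omega))},\qquad\mu_n^\omega=\mu_{n,k(n)}^\omega .
$$
When $\Y=\R^d$, we write $\Lambda_n(\lambda)=n^{-1}\log\int e^{n\scal\lambda x}\,{\rm d}\mu_n(x)$, and we define $\Lambda_{n,k}^\omega$ and $\Lambda_n^\omega$ in the same way from $\mu_{n,k}^\omega$ and $\mu_n^\omega$.

Let $\mathcal F_i=\sigma(X_j:j\le i)$ and $\mathcal F^i=\sigma(X_j:j\ge i)$. For $m\ge1$ the mixing coefficients are
\begin{align*}
\alpha_{X,m}&=\sup\{|\P(U\cap V)-\P(U)\P(V)|:\ i\ge1,\ U\in\mathcal F_i,\ V\in\mathcal F^{i+m}\},\\
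\rho_{X,m}&=\sup\{|\operatorname{Corr}(\xi,\xi')|:\ i\ge1,\ \xi\in L^2(\mathcal F_i),\ \xi'\in L^2(\mathcal F^{i+m})\}.
\end{align*}
For a non-increasing sequence $a=(a_m)$ tending to $0$, put
$$
a^{-1}(u)=\min\{m\ge1:a_m\le u\},\qquad\beta(a)=\liminf_{m\to\infty}\frac{\log(1/a_m)}{\log m}\in[0,\infty].
$$
The mixing hypothesis of \cite{BL} is that $\int_0^1\alpha_X^{-1}(u)^h\,{\rm d}u<\infty$ for all $h>0$. This is the same as $\beta(\alpha_X)=\infty$.

Our assumptions fall into three groups.

\medskip
\noindent{\bf (1) Large deviations.}

{\bf (L)} The sequence $(\mu_n)$ satisfies the LDP with a good rate function $I$.

{\bf (L')} $\Y=\R^d$, and $\Lambda_n$ converges to a finite function $\Lambda$ on an open convex set $\mathcal D$.

\medskip
\noindent{\bf (2) Mixing.}

{\bf (M1)} $\alpha_{X,m}\to0$.

{\bf (M2)} $\rho_{X,m}\to0$.

{\bf (M3)} There are $m\ge1$ and $\theta>0$ such that $\P(U\cap V)\ge\theta\,\P(U)\P(V)$ for all $i\ge1$, $U\in\mathcal F_i$ and $V\in\mathcal F^{i+m}$.

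\medskip
\noindent{\bf (3) Approximation.}

{\bf (A)} There are measurable maps $\tilde f_n:E^{\N_+}\to\Y$, depending only on the first $\ell_n=e^{o(n)}$ coordinates, such that $n^{-1}\log\P(d(f_n(X),\tilde f_n(X))\ge r)\to-\infty$ for every $r>0$.

\medskip
Condition {\bf (A)} is weaker than the uniform approximation by functions of $2n$ coordinates used in \cite{BL}. Condition {\bf (M2)} holds for all $\phi$-mixing and $\psi$-mixing sequences. We write {\bf (M)} to mean that one of {\bf (M1)}, {\bf (M2)}, {\bf (M3)} is assumed. For $s>0$ we then define
\begin{align*}
K_n(s)&=e^{ns}\,\alpha_X^{-1}(e^{-ns}),&\kappa&=1+1/\beta(\alpha_X)&&\text{under {\bf (M1)}},\\
K_n(s)&=e^{ns},&\kappa&=1&&\text{under {\bf (M2)} or {\bf (M3)}}.
\end{align*}
The function $K_n$ is increasing. If $0<b<\beta(\alpha_X)$, then $\alpha_X^{-1}(e^{-ns})\le\lceil e^{ns/b}\rceil$ for large $n$. Hence in all cases
\begin{equation}\label{kappa}
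\limsup_{n\to\infty}\frac1n\log K_n(s)\le\kappa s .
\end{equation}

Our main result needs neither an LDP nor a rate of mixing.

\begin{thm}\label{thlocal}
Assume {\bf (M)} and {\bf (A)}. With probability 1, the following holds for every $x\in\Y$ and every sequence $(k(n))$ of positive integers.
\begin{enumerate}
\item We have
$$
\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\mu_n^\omega(B(x,\epsilon))\le-\underline I(x).
$$
If $\overline c<\underline I(x)$, then $\mu_n^\omega(B(x,\epsilon))=0$ for $\epsilon$ small and $n$ large.
\item Suppose that for some $s>\overline I(x)$ we have $k(n)\ge K_n(s)$ for all large $n$. Then, for every $\epsilon>0$,
$$
\liminf_{n\to\infty}\frac1n\log\mu_n^\omega(B(x,\epsilon))\ge-\overline I(x).
$$
By \eqref{kappa}, this applies whenever $\kappa<\infty$ and $\underline c>\kappa\overline I(x)$.
\end{enumerate}
\end{thm}

The next statement covers all growth rates of $k(n)$, including critical ones.

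\begin{thm}\label{thglobal}
Assume {\bf (L)}, {\bf (M)}, {\bf (A)} and $\kappa<\infty$. With probability 1, for every sequence $(k(n))$, every open set $G$ and every closed set $F$,
\begin{align}
\liminf_{n\to\infty}\frac1n\log\mu_n^\omega(G)&\ge-\inf\{I(x):x\in G,\ \kappa I(x)<\underline c\},\label{lower}\\
\limsup_{n\to\infty}\frac1n\log\mu_n^\omega(F)&\le-\inf\{I(x):x\in F,\ I(x)\le\overline c\}.\label{upper}
\end{align}
If $\Y$ is a normed space, $I$ is convex and $\underline c>0$, then the condition in \eqref{lower} may be relaxed to $\kappa I(x)\le\underline c$.

If in addition $\kappa=1$ and $\underline c=\overline c=c$, then $(\mu_n^\omega)$ satisfies the LDP with rate function $I_c$. If moreover $\Y=\R^d$ and $c<\infty$, then
\begin{equation}\label{free}
\lim_{n\to\infty}\Lambda_n^\omega(\lambda)=\max_{I(x)\le c}\big(\scal\lambda x-I(x)\big)\qquad\text{for all }\lambda\in\R^d .
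\end{equation}
\end{thm}

For i.i.d.\ steps, \eqref{free} contains both the convergence and the linearization of $\Lambda_n^\omega$ stated in \cite[Theorem 1.1]{BL}. When only {\bf (L')} is known, we have the following extension of \cite[Theorem 2.3(1)]{BL}.

\begin{thm}\label{thlaplace}
Assume {\bf (L')}, {\bf (M)} and {\bf (A)}. With probability 1, the following holds for every $\lambda_0\in\mathcal D$ at which $\Lambda$ is differentiable and every sequence $(k(n))$. If $k(n)\ge K_n(s)$ for large $n$, with some $s>\scal{\lambda_0}{\nabla\Lambda(\lambda_0)}-\Lambda(\lambda_0)$, then $\Lambda_n^\omega\to\Lambda$ uniformly on a neighborhood of $\lambda_0$.
\end{thm}

We now show that $K_n(s)$ cannot be improved. A \emph{subexponential rate} is a non-increasing sequence $(a_m)$ in $(0,1]$ such that $a_m\to0$ and $\log a_m=o(m)$.

\begin{thm}\label{thopt}
Let $a$ be a subexponential rate, and let $I:\R\to[0,\infty]$ be convex and lower semi-continuous, with $I(x)=0$ exactly when $x=0$. There is a stationary real sequence $X$, bounded if $\{I<\infty\}$ is bounded, with the following properties.
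\begin{enumerate}
\item $\alpha_{X,m}\le a_m$ for all $m\ge1$.
\item The laws of $S_n/n$ satisfy the LDP with rate function $I$.
\item With probability 1, for every $s>0$ and every closed set $F$ with $\inf_FI>s$, we have for all large $n$
$$
\frac{S_{t+n}-S_t}n\notin F\qquad\text{for all integers }0\le t\le n\,e^{ns}a^{-1}(e^{-ns}).
$$
\end{enumerate}
\end{thm}

So $e^{ns}a^{-1}(e^{-ns})$ blocks suffice for all processes with $\alpha_{X,m}\le a_m$ when $s>I(x)$, and do not suffice when $s<I(x)$. Theorem~\ref{thopt} says nothing about rates which are not subexponential. If $a$ decays at least exponentially, however, then $\kappa=1$ and optimality already follows from Theorem~\ref{thlocal}(1).

\begin{cor}\label{coropt}
Let $I$, $a$ and $X$ be as in Theorem~\ref{thopt}.
\begin{enumerate}
\item Let $a_m=m^{-\beta}$ with $0<\beta<\infty$. With probability 1, whenever $\underline c=\overline c=c\in(0,\infty)$, the sequence $(\mu_n^\omega)$ satisfies the LDP with rate function $I_{c\beta/(\beta+1)}$.
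\item Let $0<I(x)<\infty$, $0<c<(1+1/\beta(a))I(x)$ and $k(n)=\lfloor e^{cn}\rfloor$. Then \eqref{local} fails almost surely. Consequently, a subexponential rate guarantees the threshold $I(x)$ if and only if it decays faster than every power.
\item Given any sequence $(k(n))$, one can choose $a$ so that, almost surely,
$$
\max_{j\le k(n)}|S_{jn}-S_{(j-1)n}|=o(n).
$$
\end{enumerate}
\end{cor}

\begin{rem}
The constant $\kappa$ is also optimal for Theorem~\ref{thlaplace}. In Corollary~\ref{coropt}(1), take for $I$ the rate function of the simple random walk, and let $\kappa=1+1/\beta$. Varadhan's lemma gives $\Lambda=\log\cosh$ and $\Lambda_n^\omega(\lambda)\to\max_{\kappa I(x)\le c}(\lambda x-I(x))$. This limit is smaller than $\Lambda(\lambda)$ when $c<\kappa I(\Lambda'(\lambda))$.
\end{rem}

\section{Examples}\label{Examples}

\subsection{The Erd\H os--R\'enyi law}
Let $X$ be real valued and $f_n(X)=S_n/n$. Assume {\bf (L)} with $I$ convex, and {\bf (M)} with $\kappa<\infty$. For $c>0$ put $x_c=\max\{x:I(x)\le c\}$ and
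$$
M_N=\max_{0\le t\le N-n}\frac{S_{t+n}-S_t}n,\qquad\text{where }n=\lfloor c^{-1}\log N\rfloor .
$$
Then, almost surely,
$$
x_{c/\kappa}\le\liminf_{N\to\infty}M_N\le\limsup_{N\to\infty}M_N\le x_c .
$$
The lower bound is Theorem~\ref{thglobal} with $k(n)\sim e^{cn}/(2n)$. The upper bound follows from a union bound over the first $e^{c(n+1)}$ windows and the Borel--Cantelli lemma.

In particular the classical law $M_N\to x_c$ holds for every $\rho$-mixing walk with a convex good rate function. For the walk of Corollary~\ref{coropt}(1), Theorem~\ref{thopt}(3) gives instead $M_N\to x_{c\beta/(\beta+1)}$.

\subsection{Birkhoff sums with respect to Gibbs measures}
Consider a subshift of finite type whose transition matrix $A$ satisfies $A^m>0$. Let $\nu$ be an invariant Gibbs measure for a continuous potential $\psi$. This means that the measure of the cylinder of length $n$ containing $t$ is comparable to $\exp(\sum_{i<n}\psi(T^it)-nP)$, uniformly in $n$ and $t$, where $P$ is the pressure.

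Two admissible words $u,v$ can be joined by a word $w$ of length $m-1$. The Gibbs property then gives $\nu([uwv])\ge\theta\nu([u])\nu([v])$ for a constant $\theta>0$. So {\bf (M3)} holds and $\kappa=1$. Birkhoff averages of a continuous $\R^d$-valued function satisfy {\bf (A)} by uniform continuity, and they satisfy {\bf (L)}, as recalled in \cite[Section 3.2.1]{BL}. Hence the conclusion of \cite[Theorem 3.3]{BL} holds without any condition on the modulus of continuity of $\psi$.

\section{Two questions on the ``randomness'' of digits}\label{Digits}

Fix a base $q\ge2$ and give $\Sigma_q=\{0,\dots,q-1\}^{\N_+}$ the uniform product measure. For a continuous $\Phi:\Sigma_q\to\R^d$, the averages $f_n=n^{-1}\sum_{i<n}\Phi\circ T^i$ satisfy the LDP with the convex good rate function
$$
I_\Phi(x)=\inf\{\log q-h(\nu):\ \nu\text{ invariant},\ \nu(\Phi)=x\},
$$
where $h$ denotes entropy. This is the image of the LDP for the empirical measures $n^{-1}\sum_{i<n}\delta_{T^it}$, whose rate function is $\log q-h(\nu)$ on invariant measures and $\infty$ elsewhere; see \cite[Section 6.5.3]{DZ}.

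For a digit sequence $D\in\Sigma_q$, let $\mu_n^D$ be the empirical law of $f_n(T^{(j-1)n}D)$, $j\le k(n)$. With its quantifiers written out, the property introduced in \cite[Section 4]{BL} is the following.

\medskip
\noindent{\bf Property $(\mathcal P)$.} For every continuous $\Phi$ and every $(k(n))$ with $\underline c>\sup_{\{I_\Phi<\infty\}}I_\Phi$, the sequence $(\mu_n^D)$ satisfies the LDP with rate function $I_\Phi$.

\medskip
We call $(\mathcal P')$ the weaker property in which only sequences with $\underline c>\log q$ are tested. It is the one used in \cite{BL} to show that $(\mathcal P)$ implies normality. Barral and Loiseau ask whether normality implies $(\mathcal P)$. They also ask whether $(\mathcal P)$ holds for Champernowne's sequence, the concatenation of the expansions of $1,2,3,\dots$ in base $q$, which is normal.

\begin{thm}\label{thdigits}
In every base:
\begin{enumerate}
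\item almost every sequence satisfies $(\mathcal P)$;
\item Champernowne's sequence does not satisfy $(\mathcal P)$;
\item Champernowne's sequence satisfies $(\mathcal P')$;
\item some normal sequences do not satisfy $(\mathcal P')$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem~\ref{thglobal}, with $\kappa=1$, to the empirical measures, viewed in the compact metric space of probability measures on $\Sigma_q$. This gives one null set. Outside it, apply \eqref{lower} and \eqref{upper} to preimages under the continuous map $\nu\mapsto\nu(\Phi)$. If $I_\Phi(x)<\infty$, then $x$ has a preimage of rate $I_\Phi(x)<\underline c$, so the restriction in \eqref{lower} has no effect.

\smallskip
(2) Let $\Sigma^0\subset\{0,1\}^{\N_+}$ be the subshift forbidding $000$ and $111$. Let $\Sigma^1\subset\{0,1\}^{\N_+}$ be the subshift forbidding $010$, $101$, $0110$ and $1001$. They are disjoint, and their entropies $h_0,h_1$ lie in $(0,\log q)$. Choose a continuous $\Phi:\Sigma_q\to[0,1]$ with $\Phi^{-1}(i)=\Sigma^i$ for $i=0,1$. The variational principle gives $I_\Phi(i)=\log q-h_i$. By convexity, $\sup_{[0,1]}I_\Phi<\log q$.

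Choose $\gamma<1$ with $\gamma\log q>\sup_{[0,1]}I_\Phi$, and let $k(n)=\lfloor q^{\gamma n}\rfloor$ and $\ell=\lfloor\gamma n\rfloor$. All integers with $\ell$ digits are written within the first $\ell q^\ell\le nk(n)$ places. Fix $t$ with $\gamma q^t\ge3$.

There are at least $e^{(\ell-1-t)h_1}$ words $w$ of length $\ell-1-t$ occurring in $\Sigma^1$. For each of them, consider the $q^t$ consecutive integers with expansions $1wv$, where $v$ has length $t$. For large $n$ they fill at least $2n$ consecutive places, so they contain one of our blocks. Different words $w$ give different blocks. Up to $O(1)$ digits, such a block is made of $O(1)$ words occurring in $\Sigma^1$. By uniform continuity of $\Phi$, the value of $f_n$ on it tends to $1$, uniformly in $w$. Hence, for every $\epsilon>0$,
$$
\liminf_{n\to\infty}\frac1n\log\mu_n^D([1-\epsilon,1])\ge\gamma h_1-\gamma\log q=-\gamma I_\Phi(1).
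$$
Since $I_\Phi(1)>0$ and $I_\Phi$ is lower semi-continuous, this contradicts the large deviation upper bound for small $\epsilon$.

\smallskip
(3) Suppose that $\underline c>\log q$. Let $\ell$ be the largest integer such that all integers with $\ell$ digits are written within the first $nk(n)$ places. Then
$$
\ell q^\ell/2\le nk(n)\le2q\,\ell q^\ell ,
$$
so $\ell\ge(1+\eta)n$ for some $\eta>0$ and all large $n$. Put $t=\lceil\log_qn\rceil$ and $n'=n-t$. For a word $w$ of length $n'$, let $N(w)$ be the number of $j\le k(n)$ such that the $j$th block begins with $w$. We claim that
\begin{equation}\label{words}
N(w)/k(n)=q^{-n'}e^{o(n)}\quad\text{uniformly in }w.
\end{equation}
The oscillation of $f_n$ on cylinders of length $n'$ tends uniformly to $0$, so \eqref{words} transfers the LDP from $\mu_n$ to $\mu_n^D$.

For the upper bound, we count all occurrences of $w$ which start in an integer $b$ with $r\le\ell+1$ digits. For each $r$, at most $n$ of them run into the integers with $r+1$ digits. For the others, fix the starting place inside $b$. The occurrence then prescribes $\min(r,n')$ digits of $b$ or of $b+1$, because the last digits of $b$ determine the corresponding digits of $b+1$. Thus
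$$
N(w)\le\sum_{r\le\ell+1}\big(n+rq^{\max(r-n',0)}\big)=O(n^2\ell q^{\ell-n'}),
$$
and $N(w)/k(n)=O(n^3q^{-n'})$.

For the lower bound, note that an integer $b$ with $\ell$ digits is preceded by $v+b\ell$ digits, where $v$ does not depend on $b$. Let $g=\gcd(\ell,n)$. There are $(\ell-n)/g\ge(\ell-n)/n$ offsets $i\in\{1,\dots,\ell-n\}$ such that $g$ divides $v+i$. For such an $i$, a block starts at the $(i+1)$th digit of $b$ whenever $b$ lies in a certain residue class modulo $n/g$.

Let the first digit of $b$ be $1$, and let its digits $i+1,\dots,i+n'$ spell $w$. This leaves the last $t$ digits free, together with $\ell-n-1$ others. Choose these others arbitrarily. Since $q^t\ge n$, we can then choose the last $t$ digits so that $b$ is in the required class. Therefore $N(w)\ge n^{-1}(\ell-n)q^{\ell-n-1}$. As $(\ell-n)/\ell\ge\eta/(1+\eta)$, the ratio $N(w)/k(n)$ is at least a positive constant times $q^{-n}$. This proves \eqref{words}.

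\smallskip
(4) In a normal sequence, replace by $0$ the digits at all places in $\bigcup_{i\ge1}[2^i,2^i+2^i/i]$. This set has density zero, so the new sequence $D$ is normal. Take $\Phi(t)=\one_{\{t_1=0\}}$ and $k(n)=(2q)^n$. The first $nk(n)$ digits contain a run of zeros whose length is at least a positive constant times $k(n)$. So $n^{-1}\log\mu_n^D(\{1\})\to0$, whereas $I_\Phi(1)=\log q$.
\end{proof}

\begin{rem}
The conjecture of \cite{BL} that the digits of Pi satisfy $(\mathcal P)$ implies the normality of Pi, and we do not settle it. Theorem~\ref{thdigits} shows that $(\mathcal P)$ is typical and strictly stronger than normality.
\end{rem}

\section{Proofs of the main results}\label{Proofs}

We use the maximal ergodic inequality: if $(U_j)_{j\ge1}$ is stationary and non-negative, then
\begin{equation}\label{maximal}
\P\Big(\sup_{k\ge1}\frac1k\sum_{j=1}^kU_j>t\Big)\le\frac{\E U_1}t\qquad(t>0).
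\end{equation}
Together with the Borel--Cantelli lemma, it gives the following bound, which needs no mixing.

\begin{lem}\label{lemupper}
Let $\phi_n:E^{\N_+}\to[0,\infty)$ be measurable. With probability 1, for all large $n$,
$$
\sup_{k\ge1}\frac1k\sum_{j=1}^k\phi_n(T^{(j-1)n}X)\le n^2\,\E\phi_n(X).
$$
\end{lem}

The lower bounds rest on first moment estimates. Part (2) below is obtained by Ibragimov's doubling argument \cite{Ib}.

\begin{lem}\label{lemgroup}
Let $A\subset E^{\N_+}$ be measurable and depend only on the first $\ell$ coordinates. Put $p=\P(X\in A)$, $Y_j=\one_A(T^{(j-1)n}X)$ and $N_K=Y_1+\dots+Y_K$. Let $m\ge1$ and $g=m+\ell$.
\begin{enumerate}
\item $\E|N_K-Kp|\le\sqrt{2gKp}+2K\alpha_{X,m}$.
\item If $K=2^i$, then $\E|N_K-Kp|\le6g\sqrt{Kp}\,(1+\rho_{X,m})^{i/2}$.
\item If {\bf (M3)} holds with $m$ and $\theta$, then $\E(\theta Kp-N_K)_+\le\sqrt{2gKp}$.
\end{enumerate}
\end{lem}

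\begin{proof}
The coordinates which determine $(Y_i)_{i\le j-g}$ and those which determine $(Y_i)_{i\ge j}$ are at distance at least $m$. Let $V_j=\E(Y_j\mid Y_i,\ i\le j-g)$, with $V_j=p$ for $j\le g$, and let $D_j=Y_j-V_j$. Then $\E D_j^2\le p$, and $\E D_iD_j=0$ when $|i-j|\ge g$. Hence
$$
\E\Big|\sum_{j\le K}D_j\Big|\le\sqrt{2gKp}.
$$
With $U=\{V_j>p\}$ we have
$$
\E|V_j-p|=2\big(\P(U\cap\{Y_j=1\})-p\,\P(U)\big)\le2\alpha_{X,m},
$$
which gives (1). Under {\bf (M3)} we have $V_j\ge\theta p$, which gives (3).

For (2), let $v_k$ be the standard deviation of $N_k$, and let $r=\sqrt{2(1+\rho_{X,m})}$. In $N_{2k}$, replace $\sum_{k<j\le2k}Y_j$ by $\sum_{k+g<j\le2k+g}Y_j$. This adds $g$ terms and subtracts $g$ terms, so $v_{2k}\le rv_k+2gv_1$. Since $r\ge\sqrt2$ and $v_1\le\sqrt p$, we obtain
$$
v_{2^i}\le r^iv_1\Big(1+2g\sum_{j\ge1}r^{-j}\Big)\le6g\,r^i\sqrt p .\qedhere
$$
\end{proof}

\begin{prop}\label{proplower}
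Assume {\bf (M)}, and set $\theta=1$ in the cases {\bf (M1)} and {\bf (M2)}. Let $A_n$ be measurable sets depending only on the first $\ell_n=e^{o(n)}$ coordinates, and let $p_n=\P(X\in A_n)$. Let $s>\limsup_n(-n^{-1}\log p_n)$. With probability 1, for all large $n$ and all $k\ge K_n(s)$,
$$
\frac1k\sum_{j=1}^k\one_{A_n}(T^{(j-1)n}X)\ge\frac{\theta p_n}4 .
$$
\end{prop}

\begin{proof}
Choose $\eta>0$ such that $p_n\ge e^{-n(s-\eta)}$ for large $n$. Let $K=2^i$ satisfy $K_n(s)/2<K\le K_n(s)$. In the notation of Lemma~\ref{lemgroup} with $A=A_n$, put
$$
U_r=\Big(1-\frac{N_{rK}-N_{(r-1)K}}{\theta Kp_n}\Big)_+\qquad(r\ge1).
$$
We first check that $\E U_1$ decays exponentially in $n$.

Under {\bf (M1)}, take $m=\alpha_X^{-1}(e^{-ns})$. Then $g\le2m\ell_n$ and $Kp_n\ge me^{n\eta}/2$, so
$$
\E U_1\le\sqrt{8\ell_ne^{-n\eta}}+2e^{-n\eta}.
$$
Under {\bf (M2)}, fix $m$ such that $s\log_2(1+\rho_{X,m})\le\eta/2$. Then $(1+\rho_{X,m})^i\le e^{n\eta/2}$, so $\E U_1\le6\sqrt2\,g\,e^{-n\eta/4}$. Under {\bf (M3)}, we have $\E U_1\le2\theta^{-1}\sqrt g\,e^{-n\eta/2}$. In these last two cases $g=e^{o(n)}$.

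The sequence $(U_r)$ is stationary. By \eqref{maximal} and the Borel--Cantelli lemma, almost surely, for large $n$ we have $U_1+\dots+U_R\le R/2$ for all $R\ge1$. This implies $N_{RK}\ge\theta RKp_n/2$. For $k\ge K$, take $R=\lfloor k/K\rfloor\ge k/(2K)$ and use $N_k\ge N_{RK}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thlocal}}
Let $\mathcal B$ be the countable family of balls with rational radius and center in a fixed countable dense subset of $\Y$.

(1) By Lemma~\ref{lemupper}, almost surely, for each $B\in\mathcal B$ we have $\sup_k\mu_{n,k}^\omega(B)\le n^2\mu_n(B)$ for large $n$. Given $x$ and $t<\underline I(x)$, there is $B\in\mathcal B$ containing $x$ such that $\mu_n(B)\le e^{-nt}$ for large $n$. This gives the first assertion. If $t>\overline c$, then the integer $k(n)\mu_n^\omega(B)$ is eventually smaller than $1$, which gives the second.

(2) Let $B=B(z,r)\in\mathcal B$, and let $s$ be a rational number larger than $\limsup_n(-n^{-1}\log\mu_n(B))$. Put
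$$
A_n=\{\tilde f_n\in B(z,2r)\},\qquad E_n=\{d(f_n,\tilde f_n)\ge r\}.
$$
Then $\P(X\in A_n)\ge\mu_n(B)-\P(X\in E_n)$, and $f_n\in B(z,3r)$ on $A_n\setminus E_n$. By {\bf (A)}, $n^2\P(X\in E_n)=o(\mu_n(B))$. Apply Proposition~\ref{proplower} to $A_n$ and Lemma~\ref{lemupper} to $\one_{E_n}$. Almost surely, for large $n$,
\begin{equation}\label{balls}
\mu_{n,k}^\omega(B(z,3r))\ge\frac\theta8\,\mu_n(B)\qquad\text{for all }k\ge K_n(s).
\end{equation}
There are countably many pairs $(B,s)$, so we may assume that this holds for all of them.

Now take $x$, $s$, $\epsilon$ and $(k(n))$ as in the statement. Since $K_n$ is increasing, we may assume that $s$ is rational. Choose $B=B(z,r)\in\mathcal B$ containing $x$, with $4r<\epsilon$. Then $\limsup_n(-n^{-1}\log\mu_n(B))\le\overline I(x)<s$ and $B(z,3r)\subset B(x,\epsilon)$. So \eqref{balls} gives the result.\qed

\subsection{Proof of Theorem~\ref{thglobal}}
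Inequality \eqref{lower} follows from Theorem~\ref{thlocal}(2). Suppose that $I$ is convex and that $\kappa I(x)=\underline c\in(0,\infty)$. Then $\kappa I<\underline c$ at the interior points of the segment from $x$ to a zero of $I$. If $x\in G$, some of these points lie in $G$. This proves the relaxed form of \eqref{lower}.

For rational $t\ge0$ and integer $i\ge1$, let $F_{t,i}=\{y:d(y,\{I\le t\})\ge1/i\}$. By {\bf (L)} and Lemma~\ref{lemupper}, almost surely, for all these sets,
$$
\limsup_{n\to\infty}\frac1n\log\sup_k\mu_{n,k}^\omega(F_{t,i})\le-t .
$$
The set $\{I\le t\}$ is compact, so a closed set $F$ with $\inf_FI>t$ is contained in some $F_{t,i}$. Hence $\limsup_nn^{-1}\log\mu_n^\omega(F)\le-\inf_FI$. If $\inf_FI\le\overline c$, this is \eqref{upper}, because the infimum is attained. If $\inf_FI>\overline c$, then $k(n)\mu_n^\omega(F)<1$ for large $n$, so $\mu_n^\omega(F)=0$. This proves \eqref{upper}, and the LDP with rate function $I_c$ follows.

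Finally let $\Y=\R^d$ and $c<\infty$. Taking $F=\{y:d(y,\{I\le c\})\ge1\}$, we see that the $\mu_n^\omega$ are eventually carried by a fixed compact set. Varadhan's lemma gives \eqref{free}.\qed

\subsection{Proof of Theorem~\ref{thlaplace}}
Apply Lemma~\ref{lemupper} to $\exp(n\scal\lambda{f_n})$ for $\lambda\in\mathcal D\cap\Q^d$. Almost surely, for all such $\lambda$,
\begin{equation}\label{laplaceupper}
\limsup_{n\to\infty}\sup_k\Lambda_{n,k}^\omega(\lambda)\le\Lambda(\lambda).
\end{equation}
Every point of $\mathcal D$ lies in arbitrarily small simplices with rational vertices. Since $\Lambda_{n,k}^\omega$ is convex and $\Lambda$ is continuous, \eqref{laplaceupper} extends to all $\lambda\in\mathcal D$.

Let $\Lambda$ be differentiable at $\lambda$, and put $x=\nabla\Lambda(\lambda)$ and $J(\lambda)=\scal\lambda x-\Lambda(\lambda)$. By Chernoff's inequality, the probability measures $e^{n\scal\lambda y-n\Lambda_n(\lambda)}\mu_n({\rm d}y)$ converge weakly to $\delta_x$. Hence $\overline I(x)\le J(\lambda)$. Moreover
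$$
\Lambda_n^\omega(\lambda)\ge\scal\lambda x-\epsilon\|\lambda\|+\frac1n\log\mu_n^\omega(B(x,\epsilon)).
$$
So if $J(\lambda)<s$, Theorem~\ref{thlocal}(2) and \eqref{laplaceupper} give $\Lambda_n^\omega(\lambda)\to\Lambda(\lambda)$.

The points of differentiability of $\Lambda$ are dense in $\mathcal D$, and $\nabla\Lambda$ is continuous on this set \cite[Theorem 25.5]{Roc}. Therefore $\Lambda_n^\omega\to\Lambda$ on a dense subset of an open ball around $\lambda_0$. For finite convex functions, this implies uniform convergence on compact subsets of the ball \cite[Theorem 10.8]{Roc}.\qed

\section{Proofs of Theorem~\ref{thopt}, Corollary~\ref{coropt} and Theorem~\ref{thwindow}}\label{Proofs2}

\subsection{Proof of Theorem~\ref{thopt}}
The walk will be the difference of two random landscapes made of teeth. Each tooth rises at a prescribed slope and comes down slowly. Rare teeth come in long trains. This grouping preserves their probability but delays their first appearance.

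\subsubsection*{The construction}
Let $\epsilon_m=\sup_{r\ge m}r^{-1}\log(1/a_r)$, which decreases to $0$. Choose a non-decreasing sequence of integers $1\le w(h)\le h$ such that $w(h)\to\infty$ and $w(h)\epsilon_h\to0$.

A \emph{type} is a triple $\tau=(\pm,r,h)$, with integers $r,h\ge1$, whose \emph{cost} $\gamma_\tau=rI(\pm h/r)$ is finite. Put
$$
P_\tau=r+hw(h),\qquad R_\tau=\max\big(1,\lfloor a^{-1}(e^{-\gamma_\tau})/P_\tau\rfloor\big),\qquad L_\tau=R_\tau P_\tau .
$$
We have $a^{-1}(e^{-\gamma_\tau})/2\le L_\tau\le\max(P_\tau,a^{-1}(e^{-\gamma_\tau}))$. The second inequality implies
\begin{equation}\label{length}
a_m\ge a_{P_\tau}e^{-\gamma_\tau}\qquad\text{for }1\le m<L_\tau .
\end{equation}

A \emph{tooth} of type $\tau$ is the function on $[0,P_\tau]$ which rises linearly from $0$ to $h$ on $[0,r]$ and returns linearly to $0$ on $[r,P_\tau]$. Let $\varphi_\tau:\R\to[0,h]$ consist of $R_\tau$ consecutive teeth on $[0,L_\tau]$ and vanish elsewhere. For $i\in\Z$, the \emph{train} $(\tau,i)$ is the function $\varphi_\tau(\cdot-i)$.

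Declare the trains active independently, the train $(\tau,i)$ with probability
$$
p_\tau=\frac{\pi_\tau\,a_{P_\tau}e^{-\gamma_\tau}}{L_\tau},\qquad\text{where }\pi_\tau=\frac1{48r^2h^2}.
$$
Note that $\sum_\tau\pi_\tau\le1/8$. At a given integer time, the expected number of active trains taking a non-zero value is at most $\sum_\tau p_\tau L_\tau\le1/8$. For $t\in\Z$, let $H_t^\pm$ be the largest value at time $t$ of an active train of sign $\pm$, or $0$ if there is none. Set
$$
H_t=H_t^+-H_t^-,\qquad X_t=H_t-H_{t-1}.
$$
The sequence $X$ is stationary and $S_{t+n}-S_t=H_{t+n}-H_t$. If $\{I<\infty\}\subset[-M,M]$, all slopes of the trains lie in $[-1,M]$, so $|X_t|\le M+1$.

\subsubsection*{Mixing}
The variables $H_t$, $t\le0$, depend only on the trains with $i<0$. Let $H'$ be built from the trains with $i\ge0$, so that it is independent of these variables. We have $H_t'=H_t$ for all $t\ge m-1$, unless some active train satisfies $i<0$ and $i+L_\tau\ge m$. By \eqref{length}, this has probability at most
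$$
\sum_{\tau:\,L_\tau>m}p_\tau L_\tau\le a_m/8 .
$$
Consequently every $V\in\sigma(X_t:t\ge m)$ differs by a set of probability at most $a_m/8$ from an event independent of $\sigma(X_t:t\le0)$. This proves (1).

\subsubsection*{The large deviation upper bound}
Let $\delta_n=\sup_h\min(h,n/w(h))$. Since $w(h)\to\infty$, we have $\delta_n=o(n)$. For every type and every $t$,
\begin{equation}\label{increments}
-\delta_n\le\varphi_\tau(t+n)-\varphi_\tau(t)\le\min(h,nh/r).
\end{equation}
In particular $H_{t+n}^\pm-H_t^\pm\ge-\delta_n$.

Suppose that $H_{t+n}-H_t\ge ny+\delta_n$ with $y>0$. Then $H_{t+n}^+-H_t^+\ge ny$. So an active train realizing $H_{t+n}^+$ increases by at least $ny$ between $t$ and $t+n$. By \eqref{increments}, its type satisfies $h\ge ny$ and $h/r\ge y$. Since $I$ is convex and $I(0)=0$, the function $I(z)/z$ is non-decreasing for $z>0$. Therefore
$$
\gamma_\tau=h\,\frac{I(h/r)}{h/r}\ge ny\,\frac{I(y)}y=nI(y).
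$$
Negative increments are treated in the same way.

Let $F$ be closed with $\inf_FI>s'>0$. Then $0\notin F$. By lower semi-continuity, there are $y_-<0<y_+$ with $I(y_\pm)>s'$ and $F\cap[y_-,y_+]=\emptyset$. We obtain, for all large $n$ and all $t$,
\begin{equation}\label{cost}
\frac{H_{t+n}-H_t}n\in F\ \Longrightarrow\ \text{some active train of cost $\ge ns'$ is non-zero at time }t+n .
\end{equation}
The event on the right has probability at most $\sum_{\gamma_\tau\ge ns'}p_\tau L_\tau\le e^{-ns'}$. This is the upper bound in (2).

\subsubsection*{The large deviation lower bound}
With probability at least $3/4$, all active trains vanish at times $0$ and $n$. Hence $\P(S_n=0)\ge3/4$, which settles the point $x=0$.

Let $x>0$ with $I(x)<\infty$; the case $x<0$ is symmetric. Take $h=\lfloor nx\rfloor$ and $\tau=(+,n,h)$. Then $\gamma_\tau\le nI(x)$, the numbers $\pi_\tau$ and $P_\tau$ are $e^{o(n)}$, and
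$$
\log(1/a_{P_\tau})\le P_\tau\epsilon_{P_\tau}\le n\epsilon_n+hw(h)\epsilon_h=o(n).
$$
There are $R_\tau$ trains of type $\tau$ with a tooth starting at time $0$. Each takes the value $0$ at time $0$ and the value $h$ at time $n$. As $R_\tau p_\tau\le1$, the probability that at least one of them is active is at least
$$
\frac{R_\tau p_\tau}2=\frac{\pi_\tau a_{P_\tau}e^{-\gamma_\tau}}{2P_\tau}\ge e^{-nI(x)-o(n)} .
$$
Independently, with probability at least $3/4$, all other active trains vanish at times $0$ and $n$. When both events occur, $S_n=\lfloor nx\rfloor$. This completes the proof of (2).

\subsubsection*{Absence of deviations}
Let $0<s<s'$ be rational, and let $N=2ne^{ns}a^{-1}(e^{-ns})$. A type of cost at least $ns'$ satisfies $L_\tau\ge a^{-1}(e^{-ns})/2$. The probability that some active train of cost at least $ns'$ is non-zero at an integer time in $[1,N]$ is therefore at most
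$$
\sum_{\gamma_\tau\ge ns'}p_\tau(L_\tau+N)\le e^{-ns'}\sum_{\gamma_\tau\ge ns'}\pi_\tau\Big(1+\frac N{L_\tau}\Big)\le e^{-ns'}(1+4ne^{ns}).
$$
This is summable in $n$. Almost surely, for all rational pairs $s<s'$, there is no such train when $n$ is large. Given $s$ and $F$ as in (3), we increase $s$ to a rational number and choose a rational $s'$ with $s<s'<\inf_FI$. Then \eqref{cost} proves (3).\qed

\medskip
Theorem~\ref{th1}(2) is the case $a_m=m^{-\beta}$. Indeed, $e^{ns}a^{-1}(e^{-ns})\ge e^{n\kappa s}$, and we can choose $s$ with $\overline c/\kappa<s<I(x)$.

\subsection{Proof of Corollary~\ref{coropt}}
(1) Put $\kappa=1+1/\beta$. The function $I$ is good, since it grows at least linearly. Theorem~\ref{thglobal} gives the lower bound, and also the upper bound for closed sets $F$ with $\inf_FI\le c/\kappa$. If $\inf_FI>s>c/\kappa$, then $k(n)\le e^{ns}a^{-1}(e^{-ns})$ for large $n$. So $\mu_n^\omega(F)=0$ eventually, by Theorem~\ref{thopt}(3).

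(2) If $c<I(x)$, use Theorem~\ref{thlocal}(1). Otherwise $\beta(a)<\infty$, and we choose $b>\beta(a)$ and $0<s<I(x)$ with $c<(1+1/b)s$. For infinitely many $m$ we have $a_m>m^{-b}$. For such an $m$, let $n=\lceil(b/s)\log m\rceil$. Then
$$
a^{-1}(e^{-ns})>m\ge e^{(n-1)s/b}.
$$
Thus $k(n)\le e^{ns}a^{-1}(e^{-ns})$ for infinitely many $n$. For small $\epsilon$, Theorem~\ref{thopt}(3) gives $\mu_n^\omega(B(x,\epsilon))=0$ infinitely often, so \eqref{local} fails. The last assertion follows from this and Theorem~\ref{th1}(1).

(3) Choose a rate with $a_m\ge1/m$ which decreases so slowly that $a_{k(n)}>e^{-\sqrt n}$ for all $n$. For every $s>0$ we then have $a^{-1}(e^{-ns})\ge k(n)$ for large $n$. Apply Theorem~\ref{thopt}(3) to $F=\{y:|y|\ge\epsilon\}$.\qed

\subsection{Proof of Theorem~\ref{thwindow}}
Put $\xi_i=\lambda X_i-\Lambda(\lambda)$, $V_n=\xi_1+\dots+\xi_n$ and $t_n=\log k(n)$. Let
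$$
W_{n,j}=e^{V_{jn}-V_{(j-1)n}},\qquad Z_n=\frac1{k(n)}\sum_{j\le k(n)}W_{n,j}.
$$
Then $\log Z_n=n(\Lambda_n^\omega(\lambda)-\Lambda(\lambda))$, so we must decide when $Z_n\to1$.

Let $\QQ$ be the product measure obtained by tilting each coordinate by $e^{\xi_i}$. Under $\QQ$, the $\xi_i$ have mean $h=\Lambda^*(\Lambda'(\lambda))>0$, variance $\sigma^2$, and finite exponential moments near $0$. Their Cram\'er transform $J$ satisfies $J(h+z)=z^2/(2\sigma^2)+O(|z|^3)$ as $z\to0$.

\subsubsection*{A local estimate}
There is $b>0$ such that, for large $n$ and uniformly in $t=nh+\sigma u\sqrt n$ with $|u|\le4\sqrt{\log n}$,
\begin{equation}\label{llt}
\QQ(t<V_n\le t+b)\asymp n^{-1/2}e^{-u^2/2}.
\end{equation}
To see this, tilt $\QQ$ once more, by a parameter $\vartheta=o(1)$ which gives $\xi_1$ the mean $t/n$. The left side of \eqref{llt} equals
$$
e^{-nJ(t/n)}\,\E_\vartheta\big(e^{-\vartheta(V_n-t)};\ t<V_n\le t+b\big),
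$$
and $nJ(t/n)=u^2/2+o(1)$. By the Berry--Esseen theorem, the tilted probability of $\{t<V_n\le t+b\}$ differs from $(1+o(1))\,b/(\sigma\sqrt{2\pi n})$ by at most $C_0/\sqrt n$, with $C_0$ independent of $b$. It suffices to fix $b$ large enough.

\subsubsection*{Truncation and sufficiency}
Let $Z_n'$ be defined like $Z_n$, keeping only the terms with $W_{n,j}\le k(n)$. Put $q_n=\E_\QQ e^{-|V_n-t_n|}$. Changing measure gives
\begin{gather*}
\P(Z_n\ne Z_n')\le\E_\QQ(e^{t_n-V_n};V_n>t_n)\le q_n,\\
\Var Z_n'\le\E_\QQ(e^{V_n-t_n};V_n\le t_n)\le q_n,\qquad\E Z_n'=\QQ(V_n\le t_n).
\end{gather*}
By the Berry--Esseen theorem, $V_n$ lies in any given unit interval with $\QQ$-probability $O(n^{-1/2})$. Hence $q_n\to0$ for every choice of $k(n)$. The same theorem gives $\E Z_n'=G(u_n)+o(1)$, where $G$ is the standard normal distribution function. So $Z_n-G(u_n)\to0$ in probability, and the condition $u_n\to+\infty$ is necessary. We assume it from now on.

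If $0\le u_n\le3\sqrt{\log n}$, cover $[t_n-2\log n,t_n+2\log n]$ by intervals of length $b$ and apply \eqref{llt} to each. On all of them $u^2=u_n^2+o(1)$. Therefore
$$
q_n=O(n^{-1/2}e^{-u_n^2/2}+n^{-2}).
$$
If $u_n>3\sqrt{\log n}$, Chernoff's inequality gives
$$
q_n\le\QQ(V_n>nh+2\sigma\sqrt{n\log n})+e^{-\sigma\sqrt{n\log n}}=O(n^{-2}).
$$
Thus \eqref{test} implies $\sum_nq_n<\infty$. Chebyshev's inequality and the Borel--Cantelli lemma then give $Z_n\to1$ almost surely.

\subsubsection*{The divergent case}
Suppose that the series in \eqref{test} diverges. It still diverges on $\mathcal I=\{n\ge n_0:u_n\le3\sqrt{\log n}\}$, for any $n_0$. Fix $M\ge1$ and let $A_{n,j}=\{W_{n,j}>Mk(n)\}$. For $n_0$ large and $n\in\mathcal I$, \eqref{llt} gives
\begin{equation}\label{single}
k(n)\P(A_{n,j})=\E_\QQ(e^{t_n-V_n};V_n>t_n+\log M)\ge c_Mn^{-1/2}e^{-u_n^2/2}
\end{equation}
with $c_M>0$.

Events attached to overlapping blocks of different lengths are dependent. Identify the block $(n,j)$ with the integer interval $((j-1)n,jn]$. By Jensen's inequality, $\varrho=\E e^{\xi_1/2}<1$. If the symmetric difference of the blocks $(n,j)$ and $(n',j')$ has $\Delta$ elements, then
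\begin{equation}\label{pair}
\P(A_{n,j}\cap A_{n',j'})\le\frac{\E\sqrt{W_{n,j}W_{n',j'}}}{\sqrt{k(n)k(n')}}=\frac{\varrho^\Delta}{\sqrt{k(n)k(n')}} .
\end{equation}
Let $C=3/\log(1/\varrho)$. Call the block $(n,j)$ \emph{isolated} if $\Delta\ge C\log n$ for every block of length $n'<n$.

Suppose that $n$ is large and $(n,j)$ is not isolated. Then for some $n'$ with $0<n-n'<C\log n$, the integer $j(n-n')$ is within $C\log n$ of a multiple of $n'$. As $j$ runs through $n'$ consecutive values, $j(n-n')$ takes each residue modulo $n'$ at most $n-n'$ times. Since $k(n)\ge e^{nh}$, the proportion of non-isolated blocks among the first $k(n)$ is $O((\log n)^3/n)$. We take $n_0$ so large that it is at most $1/2$ for $n\in\mathcal I$.

Let $\mathcal N_N$ count the events $A_{n,j}$ which occur, among isolated blocks with $n\in\mathcal I$, $n\le N$ and $j\le k(n)$. By \eqref{single}, $\E\mathcal N_N\to\infty$. Disjoint blocks give independent events. For $n'<n$, the number of overlapping pairs of counted blocks of lengths $n'$ and $n$ is at most
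$$
\min(2k(n'),nk(n))\le\sqrt{2n\,k(n)k(n')}.
$$
For each such pair $\varrho^\Delta\le n^{-3}$. So \eqref{pair} yields
$$
\Var\mathcal N_N\le\E\mathcal N_N+2\sum_{n\ge1}n\sqrt{2n}\,n^{-3}=\E\mathcal N_N+O(1).
$$
By Chebyshev's inequality, the non-decreasing sequence $\mathcal N_N$ tends to $\infty$ almost surely. Hence $Z_n>M$ infinitely often. As $M$ is arbitrary, $\limsup_nZ_n=\infty$ almost surely.\qed

\end{document}
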